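\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{example}[1][Example]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}_1^m}
\newcommand{\wt}{\mathrm{wt}}
\renewcommand{\arraystretch}{1.4}

\begin{document}

\title{Weight distributions of linear codes from weakly regular bent
functions by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear codes with few weights are used in secret sharing and give rise to
strongly regular graphs and association schemes. Tang, Li, Qi, Zhou and
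Helleseth found the weight distributions of the codes whose defining sets are
the preimages of zero, of the squares and of the nonsquares under a
homogeneous weakly regular bent function. This paper gives a short proof of
their theorems. One double count, valid without bentness, expresses the weight
of a codeword through the value distributions of the function and of its sum
with a linear form. The resulting formula covers all three defining sets in
both even and odd dimension. The proof needs no Galois automorphisms, no
multiple exponential sums and no homogeneity of the dual function.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$, an integer $m\geq 1$ and $q=p^m$. A linear code of length
$n$ and dimension $k$ over $\F_p$ is said to have parameters $[n,k]$. Its weight
distribution records, for each $w$, how many codewords have Hamming weight $w$.
We speak of a $t$-weight code when exactly $t$ nonzero weights occur. For small
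$t$ such codes are connected with secret sharing \cite{CDY2005}, strongly
regular graphs \cite{CK1986} and association schemes \cite{CG1984}.

Write $\ell_\beta(x)=\Tr(\beta x)$ for $\beta,x\in\F_q$, where $\Tr$ is the
absolute trace. A defining set $D\subseteq\F_q^{\times}$ gives the code
$$
\mathcal{C}_D=\{\mathbf{c}_\beta:\beta\in\F_q\},\qquad
\mathbf{c}_\beta=(\ell_\beta(x))_{x\in D}.
$$
For $f:\F_q\to\F_p$ and $S\subseteq\F_p$, put
$D_{f,S}=\{x\in\F_q^{\times}:f(x)\in S\}$. We denote this set by $D_f$,
$D_{f,sq}$ or $D_{f,nsq}$ when $S$ is $\{0\}$, the set of nonzero squares or the
set of nonsquares, respectively.

K. Ding and C. Ding \cite{DD2015} treated $\mathcal{C}_{D_f}$ for
$f(x)=\Tr(x^2)$, and Zhou et al. \cite{ZLFH2016} treated quadratic bent
functions. Tang et al. \cite{TLQZH2016} obtained the weight distributions for all
three defining sets and for every $f$ in a class $\mathcal{RF}$ of homogeneous
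weakly regular bent functions. Their proof passes through fourteen lemmas and
propositions. Its core is the evaluation, by the Galois theory of the $p$-th
cyclotomic field, of sums such as
$\sum_{y,z,x}\zeta_p^{yf(x)+z\ell_\beta(x)}$ and
$\sum_{y,z,x}\zeta_p^{y^2f(x)+z\ell_\beta(x)}$, where $\zeta_p$ is a primitive
$p$-th root of unity. Mesnager and S{\i}nak \cite{MS2020} carried this method
over to plateaued functions. Wang et al. \cite{WSWF2022} used multiple character
sums and the homogeneity of the dual to handle vectorial dual-bent functions in
even dimension. For even $m$ there is also an earlier route through partial
difference sets \cite{TPF2010,CTZ2011,FWXY2010}. In \cite{FWXY2010}, for
example, the three sets are shown to be partial difference sets by group ring
computations, which rest on results about the dual function from
\cite{PTFL2011}.

In this paper, we prove the theorems and corollaries of
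\cite[Sections III and IV]{TLQZH2016}, for the whole class $\mathcal{RF}$, from
the identity
\begin{equation}\label{key}
\wt(\mathbf{c}_\beta)=\frac{p-1}{p}
\Bigl(p^{m-1}\#S+N_f(S)-N_{f+\ell_\beta}(S)\Bigr),\qquad \beta\neq0,
\end{equation}
where $N_g(S)$ counts the $x\in\F_q$ with $g(x)\in S$. A weight is defined by two
simultaneous conditions on $x$, but each count on the right involves only one.
Such a count is read off from a single Walsh coefficient, as has been known since
Nyberg \cite{Nyberg1991}. We obtain (\ref{key}) by counting in two ways the pairs
$(x,z)$ with $f(x)+z\ell_\beta(x)\in S$. We have not found this identity in the
literature for odd $p$. Its binary counterpart is a formula of Ding
\cite{Ding2015}. The weight distributions themselves are those of
\cite{TLQZH2016}, up to a misprinted length and some degenerate cases with
$m\leq2$, which we point out.

The remaining sections are arranged as follows. Section II finds the value
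distributions that we need, proves (\ref{key}) and deduces one formula for all
the weights. Section III applies it to $D_f$, and Section IV to $D_{f,sq}$ and
$D_{f,nsq}$. Section V concludes.

\section{Preliminaries}

This section contains all the ingredients of the proof. We write $\chi$ for the
Legendre symbol modulo $p$, with $\chi(0)=0$. We set
$\zeta_p=e^{2\pi\sqrt{-1}/p}$ and $p^*=\chi(-1)p$, and take $\sqrt{p^*}$ on the
positive real or positive imaginary axis. We abbreviate $N_g(\{a\})$ to $N_g(a)$.

\subsection{Roots of unity}

Two textbook facts are used. The first is the irreducibility of
$1+X+\cdots+X^{p-1}$ over the rationals, and the second is the value of the
quadratic Gauss sum \cite[Chapter 6]{IR1990}.

\begin{lemma}\label{roots}
{\rm (i)} If integers $r_a$ $(a\in\F_p)$ satisfy $\sum_a r_a\zeta_p^a=0$, then
they are all equal.

{\rm (ii)} $\sum_{a\in\F_p}\chi(a)\zeta_p^a=\sqrt{p^*}$.
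\end{lemma}

\subsection{Weakly regular bent functions}

A function $f:\F_q\to\F_p$ is weakly regular bent if its Walsh transform has the
form
\begin{equation}\label{walsh}
\mathcal{W}_f(\beta):=\sum_{x\in\F_q}\zeta_p^{f(x)+\ell_\beta(x)}
=\varepsilon\sqrt{p^*}^{\,m}\zeta_p^{f^*(\beta)}
\qquad(\beta\in\F_q)
\end{equation}
for a constant $\varepsilon=\pm1$, called the sign, and a function
$f^*:\F_q\to\F_p$, called the dual. This is the standard normal form of the
definition \cite{KSW1985,HK2006}, and it is the one that defines $\varepsilon$ in
\cite{TLQZH2016}. The class $\mathcal{RF}$ consists of the weakly regular bent
functions with $f(0)=0$ for which some integer $h$ satisfies
\begin{equation}\label{hom}
\gcd(h-1,p-1)=1,\qquad f(ax)=a^hf(x)\quad(a\in\F_p^{\times},\ x\in\F_q).
\end{equation}
Since $p-1$ is even, so is $h$.

Given $\varepsilon$, define an odd integer $E$ and a function
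$\theta:\F_p\to\mathbb{Z}$ by
$$
\begin{array}{lll}
m\ \hbox{even:} & E=\varepsilon\chi(-1)^{m/2}p^{(m-2)/2}, &
\theta(0)=p-1,\quad \theta(a)=-1\ \ (a\neq0);\\
m\ \hbox{odd:} & E=\varepsilon\sqrt{p^*}^{\,m-1}, & \theta=\chi.
\end{array}
$$
In both cases, using Lemma \ref{roots}(ii) for odd $m$, we have
\begin{equation}\label{theta}
\sum_{a\in\F_p}\theta(a)=0,\qquad
E\sum_{a\in\F_p}\theta(a)\zeta_p^a=\varepsilon\sqrt{p^*}^{\,m}.
\end{equation}

The next lemma and its proof go back to Nyberg \cite{Nyberg1991}.

\begin{lemma}\label{values}
Let $g:\F_q\to\F_p$ and $b\in\F_p$ satisfy
$\sum_{x}\zeta_p^{g(x)}=\varepsilon\sqrt{p^*}^{\,m}\zeta_p^{b}$. Then
$N_g(a)=p^{m-1}+E\theta(a-b)$ for all $a\in\F_p$.
\end{lemma}
\begin{IEEEproof}
Put $r_a=N_g(a)-p^{m-1}-E\theta(a-b)$. By (\ref{theta}),
$\sum_a r_a\zeta_p^a=0$ and $\sum_a r_a=0$. So the $r_a$ are equal, by Lemma
\ref{roots}(i), and therefore zero.
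\end{IEEEproof}

\begin{lemma}\label{dual}
Let $f\in\mathcal{RF}$ have sign $\varepsilon$. Then $f^*(0)=0$, and for all
$a\in\F_p$ and $\beta\in\F_q$,
$$
N_{f+\ell_\beta}(a)=p^{m-1}+E\theta(a-f^*(\beta)),\qquad
N_{f^*}(a)=p^{m-1}+E\theta(-a).
$$
\end{lemma}
\begin{IEEEproof}
The first formula is Lemma \ref{values} for $g=f+\ell_\beta$. The integers
$p^{m-1}$ and $E$ are odd, and $\theta(0)$ is even, so the case $\beta=0$ shows
that $N_f(f^*(0))$ is odd. For $a\neq0$, however, the solutions of $f(x)=a$ come
in pairs $\pm x$. Thus $f^*(0)=0$.

Put $u=\varepsilon\sqrt{p^*}^{\,m}$, so that $u\bar u=q$. Summing (\ref{walsh})
over $\beta$ gives $u\sum_\beta\zeta_p^{f^*(\beta)}=q\zeta_p^{f(0)}=u\bar u$.
Cancel $u$ and conjugate to get $\sum_\beta\zeta_p^{-f^*(\beta)}=u$. The second
formula is now Lemma \ref{values} for $g=-f^*$ and $b=0$.
\end{IEEEproof}

\subsection{Weights by double counting}

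Call $S\subseteq\F_p$ \emph{admissible} if $a^hS=S$ for all
$a\in\F_p^{\times}$. As $h$ is even, the set $\{0\}$ and the two sets
$S_\tau=\{s\in\F_p:\chi(s)=\tau\}$, $\tau=\pm1$, are admissible.

\begin{lemma}\label{count}
Let $f:\F_q\to\F_p$ be any function satisfying (\ref{hom}), and let $S$ be
admissible. Then (\ref{key}) holds for the codeword $\mathbf{c}_\beta$ of
$\mathcal{C}_{D_{f,S}}$ whenever $\beta\neq0$.
\end{lemma}
\begin{IEEEproof}
Let $T$ be the number of pairs $(x,z)\in\F_q\times\F_p$ with
$f(x)+z\ell_\beta(x)\in S$.

First fix $z$. The value $z=0$ contributes $N_f(S)$. By (\ref{hom}), each
$z\neq0$ equals $a^{1-h}$ for some $a\in\F_p^{\times}$, and then
$$
f(ax)+\ell_\beta(ax)=a^h\bigl(f(x)+z\ell_\beta(x)\bigr).
$$
Since $a^hS=S$ and $x\mapsto ax$ is a bijection, this $z$ contributes
$N_{f+\ell_\beta}(S)$. So
$$
T=N_f(S)+(p-1)N_{f+\ell_\beta}(S).
$$

Now fix $x$. Each of the $(p-1)p^{m-1}$ elements with $\ell_\beta(x)\neq0$
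contributes $\#S$. An element with $\ell_\beta(x)=0$ contributes $p$ if
$f(x)\in S$ and nothing otherwise. There are $N_f(S)-\wt(\mathbf{c}_\beta)$
elements with $\ell_\beta(x)=0$ and $f(x)\in S$. So
$$
T=(p-1)p^{m-1}\#S+p\bigl(N_f(S)-\wt(\mathbf{c}_\beta)\bigr).
$$
Comparing the two expressions gives (\ref{key}).
\end{IEEEproof}

\begin{proposition}\label{main}
Let $f\in\mathcal{RF}$ have sign $\varepsilon$, and let $S$ be admissible. The
length of $\mathcal{C}_{D_{f,S}}$ is $\sum_{s\in S}(p^{m-1}+E\theta(s))$,
diminished by one if $0\in S$. If $\beta\neq0$ and $f^*(\beta)=b$, then
$$
\wt(\mathbf{c}_\beta)=\frac{p-1}{p}\bigl(p^{m-1}\#S+E\Delta(b)\bigr),
\qquad\hbox{where }\
\Delta(b)=\sum_{s\in S}\bigl(\theta(s)-\theta(s-b)\bigr).
$$
The number of such $\beta$ is $p^{m-1}+E\theta(-b)$, diminished by one if $b=0$.
\end{proposition}
\begin{IEEEproof}
Lemma \ref{dual} gives $N_f(s)=p^{m-1}+E\theta(s)$, and hence the length. It also
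gives $N_f(S)-N_{f+\ell_\beta}(S)=E\Delta(b)$, which we insert in (\ref{key}).
The last assertion is the formula for $N_{f^*}(b)$, together with $f^*(0)=0$.
\end{IEEEproof}

\begin{remark}
The rescaling of $x$ in Lemma \ref{count} is used in \cite{TLQZH2016} inside
exponential sums. That paper also obtains $f^*(0)=0$ from parity, by a longer
argument, and $N_{f^*}$ from Walsh inversion. For $p=2$ and $S=\{1\}$, identity
(\ref{key}) becomes $\wt(\mathbf{c}_\beta)=(2N_f(1)+\mathcal{W}_f(\beta))/4$,
which is the formula of \cite[Theorem 9]{Ding2015}.
\end{remark}

\section{The weight distributions of the codes defined by the zeros}

It remains to evaluate $\Delta$, and this section does so for $S=\{0\}$. In all
tables, the multiplicity of a row counts elements $\beta\in\F_q$. With this
reading the tables are valid for every $m\geq1$. When the weights of all
$\beta\neq0$ are positive, the linear map $\beta\mapsto\mathbf{c}_\beta$ is
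injective. The code then has dimension $m$, and the table is its weight
distribution.

\begin{theorem}\label{zeroeven}
Suppose that $m$ is even and $f\in\mathcal{RF}$ has sign $\varepsilon$, so that
$E=\varepsilon\chi(-1)^{m/2}p^{(m-2)/2}$. The code $\mathcal{C}_{D_f}$ has length
$p^{m-1}-1+(p-1)E$ and the weights in Table \ref{t1}. It is a two-weight code of
dimension $m$, unless $(m,E)=(2,-1)$.
\end{theorem}
\begin{table}[htbp]
\caption{Weights of $\mathcal{C}_{D_f}$, $m$ even}\label{t1}
\centering
\begin{tabular}{|c|c|}
\hline
Weight & Multiplicity\\ \hline
$0$ & $1$\\ \hline
$(p-1)p^{m-2}$ & $p^{m-1}-1+(p-1)E$\\ \hline
$(p-1)(p^{m-2}+E)$ & $(p-1)(p^{m-1}-E)$\\ \hline
\end{tabular}
\end{table}
\begin{IEEEproof}
Here $\Delta(0)=0$, and $\Delta(b)=p$ for $b\neq0$. Proposition \ref{main} gives
the length and the table. We have $|E|\leq p^{m-2}$, with equality only for
$m=2$. So outside the excluded case, all entries of the last two rows are
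positive.
\end{IEEEproof}

\begin{theorem}\label{zeroodd}
Suppose that $m$ is odd and $f\in\mathcal{RF}$. The code $\mathcal{C}_{D_f}$ has
length $p^{m-1}-1$ and the weights in Table \ref{t2}. For $m\geq3$ it is a
three-weight code of dimension $m$.
\end{theorem}
\begin{table}[htbp]
\caption{Weights of $\mathcal{C}_{D_f}$, $m$ odd}\label{t2}
\centering
\begin{tabular}{|c|c|}
\hline
Weight & Multiplicity\\ \hline
$0$ & $1$\\ \hline
$(p-1)p^{m-2}$ & $p^{m-1}-1$\\ \hline
$(p-1)(p^{m-2}-p^{(m-3)/2})$ & $\frac{p-1}{2}(p^{m-1}+p^{(m-1)/2})$\\ \hline
$(p-1)(p^{m-2}+p^{(m-3)/2})$ & $\frac{p-1}{2}(p^{m-1}-p^{(m-1)/2})$\\ \hline
\end{tabular}
\end{table}
\begin{IEEEproof}
Here $E\Delta(b)=-E\chi(-b)$. On $\F_p^{\times}$, the function $E\chi(-b)$ takes
each of the values $\pm p^{(m-1)/2}$ exactly $(p-1)/2$ times. By Proposition
\ref{main}, there are $p^{m-1}-1$ nonzero $\beta$ with $f^*(\beta)=0$, and
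\begin{equation}\label{oddmult}
\#\{\beta:E\chi(-f^*(\beta))=\pm p^{(m-1)/2}\}
=\tfrac{p-1}{2}\bigl(p^{m-1}\pm p^{(m-1)/2}\bigr).
\end{equation}
The same proposition gives the length and the weights. For $m\geq3$, all entries
of the last three rows are positive and the weights are distinct.
\end{IEEEproof}

\begin{remark}
In the two excluded cases, $(m,E)=(2,-1)$ and $m=1$, the set $D_f$ is empty. The
arXiv version of \cite{TLQZH2016} omits the factor $\chi(-1)^{m/2}$ from the
length in Theorem \ref{zeroeven}, although it has the factor in its table. The
following example shows that it is needed.
\end{remark}

\begin{example}
Take $\F_9=\F_3(i)$ with $i^2=-1$, and $f(x)=\mathrm{Tr}_1^2(x^2)$. Then
$f(x_1+x_2i)=x_2^2-x_1^2$ and $\mathcal{W}_f(0)=3$, so $\varepsilon=-1$ and
$E=1$. The set $D_f=\{\pm1\pm i\}$ has four elements, as Theorem \ref{zeroeven}
asserts. Without the factor, the formula would give zero.
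\end{example}

For admissible $S$, the set $D_{f,S}$ is a union of classes $\F_p^{\times}x$. Let
$\overline{D}_{f,S}$ contain one element from each of these classes.

\begin{corollary}\label{punct}
For $f\in\mathcal{RF}$ and admissible $S$, the code
$\mathcal{C}_{\overline{D}_{f,S}}$ has the same dimension and multiplicities as
$\mathcal{C}_{D_{f,S}}$, while its length and weights are divided by $p-1$.
\end{corollary}
\begin{IEEEproof}
Each class has $p-1$ elements, and $\ell_\beta$ vanishes on all of them or on
none.
\end{IEEEproof}

\section{The weight distributions of the codes defined by the squares and the
nonsquares}

This section takes $S=S_\tau$, so that $\#S=(p-1)/2$. The defining set is
$D_{f,sq}$ for $\tau=1$ and $D_{f,nsq}$ for $\tau=-1$.

\begin{theorem}\label{sqeven}
Suppose that $m$ is even and $f\in\mathcal{RF}$ has sign $\varepsilon$, so that
$E=\varepsilon\chi(-1)^{m/2}p^{(m-2)/2}$. Both $\mathcal{C}_{D_{f,sq}}$ and
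$\mathcal{C}_{D_{f,nsq}}$ have length $\frac{p-1}{2}(p^{m-1}-E)$ and the weights
in Table \ref{t3}. They are two-weight codes of dimension $m$, unless
$(p,m,E)=(3,2,1)$.
\end{theorem}
\begin{table}[htbp]
\caption{Weights of $\mathcal{C}_{D_{f,sq}}$ and $\mathcal{C}_{D_{f,nsq}}$,
$m$ even}\label{t3}
\centering
\begin{tabular}{|c|c|}
\hline
Weight & Multiplicity\\ \hline
$0$ & $1$\\ \hline
$\frac{(p-1)^2}{2}p^{m-2}$ & $\frac{p+1}{2}p^{m-1}+\frac{p-1}{2}E-1$\\ \hline
$\frac{p-1}{2}\bigl((p-1)p^{m-2}-2E\bigr)$ & $\frac{p-1}{2}(p^{m-1}-E)$\\ \hline
\end{tabular}
\end{table}
\begin{IEEEproof}
Here $\Delta(b)=-p$ for $b\in S$, and $\Delta(b)=0$ otherwise. Proposition
\ref{main} gives the length and the last row. All other nonzero $\beta$ belong to
the middle row. As $|E|\leq p^{m-2}$, both multiplicities are positive. Moreover
$2E\leq2p^{m-2}\leq(p-1)p^{m-2}$, and equality holds throughout only in the
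excluded case. So otherwise both weights are positive.
\end{IEEEproof}

\begin{example}
The function on $\F_9$ from Section III has $(p,m,E)=(3,2,1)$ and
$D_{f,sq}=\{\pm i\}$. The code has dimension one, so the exception is necessary.
\end{example}

\begin{theorem}\label{sqodd}
Suppose that $m$ is odd and $f\in\mathcal{RF}$ has sign $\varepsilon$, so that
$E=\varepsilon\sqrt{p^*}^{\,m-1}$. The codes $\mathcal{C}_{D_{f,sq}}$ $(\tau=1)$
and $\mathcal{C}_{D_{f,nsq}}$ $(\tau=-1)$ have length
$\frac{p-1}{2}(p^{m-1}+\tau E)$ and the weights in Table \ref{t4}. For $m\geq3$
they are three-weight codes of dimension $m$.
\end{theorem}
\begin{table}[htbp]
\caption{Weights of $\mathcal{C}_{D_{f,sq}}$ ($\tau=1$) and
$\mathcal{C}_{D_{f,nsq}}$ ($\tau=-1$), $m$ odd}\label{t4}
\centering
\begin{tabular}{|c|c|}
\hline
Weight & Multiplicity\\ \hline
$0$ & $1$\\ \hline
$\frac{(p-1)^2}{2}p^{m-2}$ & $p^{m-1}-1$\\ \hline
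$\frac{p-1}{2}\bigl((p-1)p^{m-2}+\tau E+p^{(m-3)/2}\bigr)$ &
$\frac{p-1}{2}(p^{m-1}+p^{(m-1)/2})$\\ \hline
$\frac{p-1}{2}\bigl((p-1)p^{m-2}+\tau E-p^{(m-3)/2}\bigr)$ &
$\frac{p-1}{2}(p^{m-1}-p^{(m-1)/2})$\\ \hline
\end{tabular}
\end{table}
\begin{IEEEproof}
We have $\sum_{s\in S}\chi(s)=\tau(p-1)/2$ and $\Delta(0)=0$. Let $b\neq0$. On
$\F_p^{\times}$ the indicator of $S$ is $(1+\tau\chi)/2$, so
$$
2\sum_{s\in S}\chi(s-b)
=\sum_{s\neq0}\chi(s-b)+\tau\sum_{s\neq0}\chi(1-b/s)=-\chi(-b)-\tau,
$$
because $s-b$ runs over $\F_p\setminus\{-b\}$ and $1-b/s$ runs over
$\F_p\setminus\{1\}$. Therefore $\Delta(b)=(\tau p+\chi(-b))/2$. Proposition
\ref{main} and (\ref{oddmult}) give the length and the table. For $m\geq3$ the
multiplicities are positive and $p^{(m-3)/2}<|E|\leq p^{m-2}$. Hence the three
weights are distinct and positive.
\end{IEEEproof}

\begin{remark}
If the nonzero $b$ are sorted by $\chi(b)=\pm1$ instead, the last two rows of
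Table \ref{t4} take the form given in \cite{TLQZH2016}: the weight
$\frac{p-1}{2}[(p-1)p^{m-2}+\varepsilon(\tau p^*\pm1)\sqrt{p^*}^{\,m-3}]$ has
multiplicity $\frac{p-1}{2}[p^{m-1}\pm\varepsilon\chi(-1)\sqrt{p^*}^{\,m-1}]$.
For $m=1$ the code has at most one nonzero weight. Corollary \ref{punct}, applied
to the four tables, gives all the punctured codes of \cite{TLQZH2016}.
\end{remark}

\begin{example}
For $p=m=5$ and $f(x)=\mathrm{Tr}_1^5(x^2)$ one has $\varepsilon=1$ and $E=25$.
By Table \ref{t4}, $\mathcal{C}_{D_{f,nsq}}$ is a $[1200,5]$ code with weights
$940$, $960$ and $1000$, of multiplicities $1200$, $1300$ and $624$. This agrees
with the computation reported in \cite{TLQZH2016}.
\end{example}

\section{Conclusion}

We have derived the weight distributions of Tang et al. \cite{TLQZH2016} from one
double count and the classical value distribution of bent functions. The two
hypotheses on $f$ play separate roles. Homogeneity reduces each weight to the
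value distributions of $f$ and $f+\ell_\beta$. Weak regularity makes these
distributions translates of one another and determines how often each translate
occurs.

Proposition \ref{main} holds for every admissible set, not only for the three
sets considered here. Lemma \ref{count} does not assume bentness, so it applies
to any function satisfying (\ref{hom}) for which the value distributions of
$f+\ell_\beta$ are known.

\begin{thebibliography}{99}

\bibitem{CG1984}
A. R. Calderbank and J. M. Goethals, ``Three-weight codes and association
schemes,'' \emph{Philips J. Res.}, vol. 39, pp. 143--152, 1984.

\bibitem{CK1986}
A. R. Calderbank and W. M. Kantor, ``The geometry of two-weight codes,''
\emph{Bull. London Math. Soc.}, vol. 18, pp. 97--122, 1986.

\bibitem{CDY2005}
C. Carlet, C. Ding, and J. Yuan, ``Linear codes from perfect nonlinear mappings
and their secret sharing schemes,'' \emph{IEEE Trans. Inf. Theory}, vol. 51,
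no. 6, pp. 2089--2102, 2005.

\bibitem{CTZ2011}
Y. M. Chee, Y. Tan, and X. D. Zhang, ``Strongly regular graphs constructed from
$p$-ary bent functions,'' \emph{J. Algebraic Combin.}, vol. 34, pp. 251--266,
2011.

\bibitem{Ding2015}
C. Ding, ``Linear codes from some 2-designs,'' \emph{IEEE Trans. Inf. Theory},
vol. 61, no. 6, pp. 3265--3275, 2015; arXiv:1503.06511.

\bibitem{DD2015}
K. Ding and C. Ding, ``A class of two-weight and three-weight codes and their
applications in secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol. 61,
no. 11, pp. 5835--5842, 2015.

\bibitem{FWXY2010}
T. Feng, B. Wen, Q. Xiang, and J. Yin, ``Partial difference sets from quadratic
forms and $p$-ary weakly regular bent functions,'' arXiv:1002.2797, 2010.

\bibitem{HK2006}
T. Helleseth and A. Kholosha, ``Monomial and quadratic bent functions over the
finite fields of odd characteristic,'' \emph{IEEE Trans. Inf. Theory}, vol. 52,
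no. 5, pp. 2018--2032, 2006.

\bibitem{IR1990}
K. Ireland and M. Rosen, \emph{A Classical Introduction to Modern Number
Theory}, 2nd ed. New York: Springer, 1990.

\bibitem{KSW1985}
P. V. Kumar, R. A. Scholtz, and L. R. Welch, ``Generalized bent functions and
their properties,'' \emph{J. Combin. Theory Ser. A}, vol. 40, pp. 90--107, 1985.

\bibitem{MS2020}
S. Mesnager and A. S{\i}nak, ``Several classes of minimal linear codes with few
weights from weakly regular plateaued functions,'' \emph{IEEE Trans. Inf.
Theory}, vol. 66, no. 4, pp. 2296--2310, 2020; arXiv:1808.03877.

\bibitem{Nyberg1991}
K. Nyberg, ``Constructions of bent functions and difference sets,'' in
\emph{Advances in Cryptology, EUROCRYPT '90}, Lecture Notes in Comput. Sci.,
vol. 473. Springer, 1991, pp. 151--160.

\bibitem{PTFL2011}
A. Pott, Y. Tan, T. Feng, and S. Ling, ``Association schemes arising from bent
functions,'' \emph{Des. Codes Cryptogr.}, vol. 59, pp. 319--331, 2011.

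\bibitem{TPF2010}
Y. Tan, A. Pott, and T. Feng, ``Strongly regular graphs associated with ternary
bent functions,'' \emph{J. Combin. Theory Ser. A}, vol. 117, pp. 668--682, 2010.

\bibitem{TLQZH2016}
C. Tang, N. Li, Y. Qi, Z. Zhou, and T. Helleseth, ``Linear codes with two or
three weights from weakly regular bent functions,'' \emph{IEEE Trans. Inf.
Theory}, vol. 62, no. 3, pp. 1166--1176, 2016. Cited here in the version
arXiv:1507.06148.

\bibitem{WSWF2022}
J. Wang, Z. Shi, Y. Wei, and F.-W. Fu, ``Constructions of linear codes with two
or three weights from vectorial dual-bent functions,'' arXiv:2207.11668, 2022.

\bibitem{ZLFH2016}
Z. Zhou, N. Li, C. Fan, and T. Helleseth, ``Linear codes with two or three
weights from quadratic bent functions,'' \emph{Des. Codes Cryptogr.}, vol. 81,
pp. 283--295, 2016.

\end{thebibliography}

\end{document}
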